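# With a Little Help from Log-Squared Friends: Reaching the Core by Swaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study housing markets in which agents trade only by mutually improving swaps with their neighbors in a social network. Deciding what such swaps can achieve is NP-hard, even on complete networks. We determine when they can match a central exchange in a typical market, where $n$ agents have independent, uniformly random preferences. First, on every network of average degree at most $c\log^2 n$, with high probability no Pareto-optimal assignment is reachable. Second, on Erdős–Rényi networks, the fraction of agents who can simultaneously obtain their core objects tends to zero at degree $o(\log^2 n)$ and to one at degree $\omega(\log^2 n)$. Finally, with high probability the exact core is reachable on the complete network, and even on an explicit network of degree $O(\log^2 n)$. The swap sequences can be found in randomized polynomial time.

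## 1 Introduction

In a *housing market*, every agent owns one indivisible object and ranks all objects. The central solution is the *core*, a Pareto-optimal assignment computed by Gale's top trading cycles algorithm [16, 17]. Implementing it requires many agents to trade at once. In a random market with $n$ agents, the average trading cycle has length $\Omega(\sqrt n)$ [8].

Distributed reallocation asks whether bilateral deals can do the same job [6]. In the model of Gourvès, Lesca, and Wilczynski [9], two agents may swap if they are adjacent in a social network and both strictly gain. Bentert, Chen, Froese, and Woeginger [2] showed that deciding whether a given object can reach a given agent is easy on paths, but NP-hard on complete networks. Such worst-case results leave open the question that motivates the model: can swaps usually replace the central exchange, and how rich must the network be?

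Consider the following market on a complete network. Initial objects are boxed, and worse objects are omitted.

$$
\begin{array}{lll}
1: x_2\succ x_4\succ \boxed{x_1} & 2: x_3\succ \boxed{x_2} & 3: x_1\succ \boxed{x_3}\\
4: x_5\succ x_2\succ x_3\succ x_1\succ \boxed{x_4} & 5: x_4\succ x_2\succ \boxed{x_5}
\end{array}
$$

The core gives everybody her favorite object. If agents 4 and 5 swap immediately, then the market is stuck. If they act as intermediaries, then the swaps $4\leftrightarrow1$, $4\leftrightarrow3$, $4\leftrightarrow2$, $4\leftrightarrow5$, $5\leftrightarrow1$ reach the core. The difficulty is that intermediaries must gain from every swap and still end with exactly the right object.

We answer the question for uniformly random preferences. The following statements hold with high probability.

- On every network of average degree $d$, every swap sequence has length $O(n\sqrt d)$. If $d\le 10^{-4}\ln^2 n$, then no Pareto-optimal assignment is reachable (Theorem 1 and Corollary 1).
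- On Erdős–Rényi networks, degree $\log^2 n$ is the threshold for giving almost all agents their core objects (Theorem 2 and Corollary 2).
- Our main result is that the *exact* core is reachable on networks formed by sufficiently large communities (Theorem 3). These include the complete network and a network of degree $O(\log^2n)$, which is optimal up to a constant factor. We also find the threshold for every vertex-transitive, bounded-degree arrangement of communities. It is degree $\Theta(n^{2/3})$ for a ring and $\Theta(n^{1/2})$ for a two-dimensional torus (Corollary 3).

The square has a simple intuition. If objects travel $L$ steps, then a typical agent swaps $L$ times, so she can climb only a $1/L$ fraction of her list per swap. A given neighbor offers such a small gain to *both* sides with probability about $1/L^2$.

As usual for reachability questions, the order of the swaps is ours to choose. We make no positive claim about uncoordinated trading.

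**Related Work.** Gourvès et al. [9] introduced the problems Reachable Object and Reachable Assignment. The first is polynomial-time solvable on paths [2, 10], and the second on trees [9] and cycles [14]. Both are NP-hard on complete networks [2, 14]. Brandt and Wilczynski [4] showed that it is intractable to decide whether swaps can reach some Pareto-optimal assignment.

The closest positive results concern single-peaked preferences on complete networks. There, swaps converge to a Pareto optimum [6], and the core is reachable [3]. Frieze and Pittel [8] and Knuth [12] analyzed the core of a random market. We are not aware of earlier reachability thresholds for such markets.

Our construction simulates a universal trader and uses one object as money. Both devices are classical in the study of bilateral trade in divisible goods [7, 15]. We also use the normal form of Cartier and Foata [5], the fingerprint method of Kleitman and Winston [11], and the routing through random intermediate nodes of Valiant and Brebner [18].

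### 1.1 Preliminaries

Let $V=\{1,\dots,n\}$ be the set of agents. Agent $i$ is the *owner* of object $x_i$, her *endowment*. An *assignment* is a bijection from agents to objects. Given a network $G=(V,E)$, a *swap* is an exchange between two adjacent agents that makes both strictly better off. An assignment is *reachable* if a sequence of swaps produces it from the endowments. It is *Pareto-optimal* if no assignment, reachable or not, is better for somebody and worse for nobody.

Preferences are generated by independent utilities $u_i(y)$, uniform on $(0,1)$ and independent of $G$. An algorithm that receives only the preference lists can sample matching utilities itself. The *rank* $r_i(y)$ is the position of $y$ in the list of $i$, with 1 being best. We write *w.h.p.* for "with probability tending to one" and assume throughout that $n$ is large.

In the top trading cycles algorithm, each remaining agent points to the owner of her favorite remaining object. Agents on cycles receive these objects and leave, and the process repeats. The result is the *core* $\kappa$. The *cycles of $\kappa$* are those of the permutation sending $i$ to the owner of $\kappa(i)$. We use three facts.

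- **(F1)** The multiset of ranks $r_i(\kappa(i))$ is distributed as under *serial dictatorship*, where agents $1,\dots,n$ in turn take their favorite remaining object [12].
- **(F2)** The expected number of cycles of $\kappa$, including fixed points, is $O(\sqrt n)$ [8].
- **(F3)** Given $\kappa$ and all utilities with $u_i(y)\ge u_i(\kappa(i))$, the other utilities $u_i(y)$ are independent and uniform on $(0,u_i(\kappa(i)))$. Indeed, changing them within this range does not affect the algorithm.

Call agent $i$ a *helper* if $\kappa(i)$ is her favorite object and $u_i(x_i)<u_i(\kappa(i))/2$.

**Lemma 1.** *W.h.p. the following hold.*

1. *The core has at most $n^{0.6}$ cycles.*
2. *At most $n^{0.6}$ agents have $r_i(\kappa(i))>\sqrt n$, and none has $r_i(\kappa(i))>n-n^{0.9}$.*
3. *There are at least $n/5$ helpers.*

*Proof.* Statement 1 follows from (F2). Under serial dictatorship, an agent who chooses among $s$ objects gets a rank above the integer $t$ with probability at most $(1-t/n)^s$. Summing over $s$, the expected number of such agents is at most $(n-t)/t$. Now (F1) and Markov's inequality give statement 2.

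The same agent gets her favorite object with probability $s/n$, independently of earlier choices. Hence w.h.p. $(1/2+o(1))n$ agents get their favorite object in $\kappa$ and are not fixed points. By (F3), each of them is a helper independently with probability $1/2$. ∎

## 2 Sparse Networks

In this section we bound what swaps can achieve on an arbitrary network. The idea is to count swap sequences without distinguishing the order of unrelated swaps.

A *schedule* is a finite, possibly empty sequence of nonempty matchings $M_1,M_2,\dots$ of $G$ in which each edge of $M_{j+1}$ meets an edge of $M_j$. Every swap sequence yields a schedule: place each swap one round after the latest earlier swap of either participant, or in round 1 if there is none. Every agent then holds the same sequence of objects as before.

**Lemma 2.** *Let $z_e\ge0$ be edge weights with $\sum_{e\ni i}z_e\le1/4$ for every agent $i$. Give a schedule the weight $\prod_j\prod_{e\in M_j}z_e$. Then all schedules together have weight at most $2^n$.*

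*Proof.* Let $W_t(S)$ be the total weight of the schedules with at most $t$ rounds in which every edge of the first round meets $S$. We show by induction that $W_t(S)\le2^{|S|}$. Clearly $W_0(S)=1$. Summing over all matchings $M$ whose edges meet $S$, including the empty one, gives

$$W_t(S)\le\sum_M 2^{2|M|}\prod_{e\in M}z_e\le\prod_{i\in S}\Big(1+4\sum_{e\ni i}z_e\Big)\le2^{|S|}.$$

Take $S=V$ and let $t\to\infty$. ∎

**Theorem 1.** *Let $G$ have average degree at most $d$, where $d\ge1$. With probability at least $1-2^{-n}$, every swap sequence has length at most $13n\sqrt d$, and every reachable assignment $\sigma$ satisfies*

$$\Big(\prod_{i\in V} r_i(\sigma(i))\Big)^{1/n}\ge n\,e^{-18\sqrt d}.$$

*Proof.* Execute a fixed schedule regardless of preferences. An agent $i$ with $\ell_i$ exchanges holds a fixed sequence of $\ell_i+1$ objects. Let $r_i$ be the rank of the last one. Call the schedule *feasible* if all these sequences are strictly improving. Writing $s$ for the number of exchanges, put

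$$\Phi=\sum_{\text{feasible schedules}}2^s\prod_{i}\sqrt{n/r_i}.$$

A sequence that repeats an object is never improving. Otherwise, its first $\ell_i$ objects are in increasing order with probability $1/\ell_i!$, independently of $r_i$. Moreover, $\mathbb E\sqrt{n/r_i}\le2$. Hence a schedule contributes at most $2^s\prod_i(2/\ell_i!)$ to $\mathbb E\Phi$.

Let $d_i$ be the degree of $i$, and set $\lambda_i=3(\sqrt d+d_i/\sqrt d)$ and $z_{\{i,j\}}=2/(\lambda_i\lambda_j)$. Since $\lambda_i\lambda_j\ge9d_i$, Lemma 2 applies. Using $1/\ell!\le e^\lambda\lambda^{-\ell}$, we obtain

$$\mathbb E\Phi\le2^n\,e^{\sum_i\lambda_i}\,2^n\le4^ne^{6n\sqrt d}.$$

By Markov's inequality, $\Phi\le e^{9n\sqrt d}$ with probability at least $1-2^{-n}$. Then both $2^s$ and $\prod_i\sqrt{n/r_i}$ are at most $e^{9n\sqrt d}$ for every feasible schedule. ∎

**Corollary 1.** *In the setting of Theorem 1, w.h.p. the following hold.*

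- *(a) Every reachable assignment agrees with $\kappa$ on at most $36n\sqrt d/\ln n+n^{0.6}$ agents.*
- *(b) If $d\le10^{-4}\ln^2n$, then no Pareto-optimal assignment is reachable.*
- *(c) The conclusion of (b) also holds if at most $n^2/200$ ordered pairs of agents are within distance $260\sqrt d$.*

*Proof.* Theorem 1 gives $\sum_i\ln(n/r_i)\le18n\sqrt d$. An agent with rank at most $\sqrt n$ contributes at least $(\ln n)/2$ to this sum, so Lemma 1 implies (a).

Every Pareto-optimal assignment results from serial dictatorship in some order [1]. Let $Y$ be the set of objects taken by the first $\lfloor n/2\rfloor$ agents. If one of these agents has rank above 10, then her ten favorite objects lie in $Y$. The probability that some set of at most $n/2$ objects contains the ten favorites of at least $n/4$ agents is at most $4^n2^{-10n/4}=o(1)$. Thus, w.h.p., every Pareto-optimal assignment gives rank at most 10 to at least $n/5$ agents.

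The geometric mean of its ranks is therefore at most $2n^{0.8}$. In case (b), the mean of a reachable assignment is at least $n^{0.82}$.

In case (c), consider the agents for whom one of the ten favorites starts within distance $260\sqrt d$. Their number is a sum of independent indicators with mean at most $n/20$, so w.h.p. it is at most $n/10$. Hence at least $n/10$ objects must travel farther than $260\sqrt d$. This takes more than $13n\sqrt d$ swaps. ∎

## 3 Random Networks

We next show that degree of order $\log^2n$ suffices to serve almost everybody, provided that the edges are well spread. Call $G$ *$(\theta,C)$-dense* if, for all $A,B\subseteq V$ of size at least $\theta n$, at least $Cn\ln^2n$ pairs in $A\times B$ are adjacent.

Fix $\eta\le1/10$ with $1/\eta$ an integer, and put

$$\theta=\eta^3,\qquad \varepsilon=\frac{\eta}{50\ln n},\qquad q=\frac{\varepsilon C\ln^2n}{2},\qquad s=\lceil4\theta\varepsilon n\rceil .$$

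Note that $\varepsilon q$ is a constant. Choose $C$ so large that $q\ge8\ln n$, $\varepsilon q\ge1/\theta$, and $\ln(e\varepsilon q)/(\varepsilon q)\le\theta/2$. Let $G$ be $(\theta,C)$-dense.

For an assignment $\alpha$, draw an *arc* $i\to j$ if $i$ and $j$ are adjacent and

$$\varepsilon<u_i(\alpha(j))-u_i(\alpha(i))<2\varepsilon .$$

Our first lemma shows that arcs remain plentiful however the objects are rearranged.

**Lemma 3.** *W.h.p. the following holds for every assignment $\alpha$ and all sets $A,B$ of at least $\theta n$ agents. If $u_i(\alpha(i))\le1-2\varepsilon$ for all $i\in A$, then at least $qn$ arcs lead from $A$ to $B$.*

*Proof.* Fix $\alpha,A,B$ and the values $u_i(\alpha(i))$. Each adjacent pair in $A\times B$ is an arc independently with probability $\varepsilon$, so we expect at least $2qn$ arcs. By Chernoff's bound, the failure probability is at most $e^{-qn/4}\le n^{-2n}$. There are at most $n!\,4^n$ choices. ∎

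An agent will forward an object only if it improves her utility by less than $\varepsilon$. The next lemma shows that the random set of such agents is still well connected.

**Lemma 4.** *Let $L\subseteq R\subseteq V$, and fix a digraph with at least $qn$ arcs from $A$ to $B$ whenever $A\subseteq L$ and $B\subseteq R$ have size at least $\theta n$. Let $S$ contain each element of $L$ independently with probability $\varepsilon$. Then w.h.p., for every $A\subseteq S$ with $|A|\ge s$, fewer than $\theta n$ vertices of $R$ and fewer than $s$ vertices of $S$ receive no arc from $A$.*

*Proof.* For $F\subseteq L$, let $B_F$ consist of the vertices of $R$ that receive no arc from $F$. Let $A_F$ consist of the vertices of $L$ with fewer than $q$ arcs into $B_F$. Fewer than $qn$ arcs lead from $A_F$ to $B_F$, so at least one of these sets is *small*, meaning that its size is below $\theta n$.

Call $F$ *bad* if $F\subseteq S$, $|F|\le n/q$, and a small set among $A_F,B_F$ contains at least $s$ elements of $S$. Since $n/q\le\theta\varepsilon n$, at least $3\theta\varepsilon n$ of these elements lie outside $F$. By Chernoff's bound, the expected number of bad sets is at most

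$$2e^{-\theta\varepsilon n}\sum_{f\le n/q}\binom nf\varepsilon^f\le2e^{-\theta\varepsilon n}(e\varepsilon q)^{n/q}\le2e^{-\theta\varepsilon n/2}.$$

Suppose that no set is bad. Given $A$, build $F\subseteq A$ by repeatedly adding a vertex with at least $q$ arcs into the current set $B_F$. At the end, $|F|\le n/q$ and $A\subseteq A_F$. As $F$ is not bad, $A_F$ is not small. Hence $B_F$ is small and contains fewer than $s$ elements of $S$. It contains every vertex of $R$ that receives no arc from $A$. ∎

**Theorem 2.** *On a $(\theta,C)$-dense network, a randomized polynomial-time algorithm w.h.p. finds a swap sequence after which all but $10\eta n$ agents hold their core objects.*

*Proof.* Let $T$ be a set of $\lceil\eta n\rceil$ helpers. Call an agent *regular* if she is outside $T$ and $u_i(\kappa(i))\ge u_i(x_i)+2\varepsilon$. W.h.p. every agent has more than $\sqrt n$ objects of utility above $1-\varepsilon$, and only $o(n)$ agents have $u_i(x_i)>1-3\varepsilon$. By Lemma 1, all but $\eta n+o(n)$ agents are regular.

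**Requests.** Delete the other agents from the cycles of $\kappa$. Cut what remains into at most $3\eta n$ disjoint *chains* $i_0,\dots,i_t$, each with at most $1/\eta$ agents and with $\kappa(i_{r-1})=x_{i_r}$. The $r$-th *request* of a chain is to move $x_{i_r}$ from its *source* $i_r$ to its *sink* $i_{r-1}$.

While at least $\eta^2n$ chains have untried requests, choose one of these chains uniformly at random and try its next request, as follows. Let $x$ be the requested object and $\alpha$ the current assignment. Let $L=\{a\in T:u_a(\alpha(a))\le3/4\}$. Search for a directed path of arcs from the source to the sink with between 1 and $2\log_2n+2$ inner vertices, each of which is an agent $a\in L$ with

$$0<u_a(x)-u_a(\alpha(a))<\varepsilon. \tag{1}$$

If there is such a path, pass $x$ along it. Otherwise discard the request.

The source and the inner agents gain from their exchanges, by (1) and the definition of arcs. The sink holds her endowment or an object that is less than $2\varepsilon$ better, so she gains as well. She never trades again.

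An inner agent gains less than $2\varepsilon$ per request, so the total gain of $T$ is at most $6\varepsilon n\ln n$. An agent must gain more than $1/4$ to leave $L$. Hence $|L|\ge\eta n/2$ at all times.

**Randomness.** Call an object *pending* if it belongs to an untried request. Condition on $\kappa$, the history, and all utilities except those of $T$ for pending objects. The latter have not been inspected and are distributed as in (F3).

No pending object is held by a member of $T$ or by the next sink of a chain. Thus all arcs from $L$ to $L$ and these sinks are known, as are all arcs from the next sources to $L$. We stop the process if these arcs violate Lemma 3, which w.h.p. never happens.

Whichever chain is chosen, each $a\in L$ satisfies (1) independently with probability at least $\varepsilon$. By thinning, we obtain a set $S$ of such agents that contains each member of $L$ with probability exactly $\varepsilon$ and is independent of the chosen chain. With probability $1-o(1)$, we have $|S|\ge5s$ and two instances of Lemma 4 hold: one where $R$ consists of $L$ and the next sinks, and one for the reversed arcs where $R$ consists of $L$ and the next sources.

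**Short paths.** We use a standard pruning argument for expanders (see [13]). For $X\subseteq S$, let $N(X)$ be its set of out-neighbors in $S\setminus X$. Choose a maximal $X$ with $|X|\le2s$ and $|N(X)|\le|X|$. At least $s$ vertices of $S$ receive no arc from $X$, so $|X|<s$.

By maximality, every nonempty $Y\subseteq S\setminus X$ with $|Y|\le s$ satisfies $|N(Y)\setminus X|>|Y|$. Thus every vertex of $S\setminus X$ reaches at least $s$ vertices within $\log_2n$ steps inside $S$. Reversing the arcs gives an analogous set $X'$. Any $s$ vertices of $S$ send an arc to any $s$ vertices of $S$. Therefore every vertex of $S\setminus X$ reaches every vertex of $S\setminus X'$ by a path in $S$ with at most $2\log_2n+2$ vertices.

By Lemma 4, all but $\theta n$ of the next sources have an arc into $S\setminus X$, and all but $\theta n$ of the next sinks have an arc from $S\setminus X'$. The request therefore fails with conditional probability at most $2\theta/\eta^2+o(1)\le3\eta$. W.h.p. at most $4\eta n$ requests fail. The remaining unserved agents are at most $2\eta n$ irregular agents, $3\eta n$ last agents of chains, and $\eta n$ sinks of untried requests. ∎

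**Corollary 2.** *Let $G$ be the Erdős–Rényi graph $G(n,d/n)$. W.h.p., the largest number of agents who hold their core objects in a reachable assignment is $o(n)$ if $d=o(\log^2n)$, and $n-o(n)$ if $d=\omega(\log^2n)$.*

*Proof.* The first part follows from Corollary 1(a). For the second, Chernoff's bound and a union bound show that w.h.p. any two sets of at least $\theta n$ agents have at least $\theta^2nd/5$ adjacent pairs. Hence Theorem 2 applies for every fixed $\eta$. ∎

By the expander mixing lemma, the same conclusion holds for all $d$-regular networks whose nontrivial eigenvalues are $o(d)$ in absolute value.

## 4 Community Networks

Theorem 2 sacrifices its intermediaries. In this section we serve every agent. The proof has two parts. We first show that a team of helpers can imitate a broker who accepts every trade. We then use two teams in succession and settle the second with a single object that acts as money.

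**Definition 1.** Let $H$ be a connected graph with $h$ nodes. A *community network* over $H$ with parameter $k$ partitions the agents into communities $V_v$, one for each node $v$, with $k\le|V_v|\le2k$. Two agents are adjacent if their communities are equal or adjacent in $H$.

The graph $H$ has *congestion* at most $\gamma$ if there is a distribution on $v$–$w$ paths for each of the $h^2$ ordered pairs $(v,w)$ such that every node lies on at most $\gamma h$ of these paths in expectation.

Note that $\gamma\ge1$, and that optimal distributions can be computed by linear programming. Throughout this section, $H$ has maximum degree at most a constant $\Delta$, and

$$k\ge C(\gamma+\ln n)^2, \tag{2}$$

where $C$ is sufficiently large in terms of $\Delta$. Up to the end of the proof of Theorem 3, implicit constants depend only on $\Delta$.

As in the introductory example, a broker can open a cycle by lending one of its agents an acceptable object. A *key* for a cycle of $\kappa$ is an object $y$ with $u_a(x_a)<u_a(y)<u_a(\kappa(a))$ for some agent $a$ on the cycle. Call a cycle *bare* if it has at least two agents and no helper.

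**Lemma 5.** *W.h.p. every community contains at least $k/6$ helpers, and the bare cycles can be ordered and given distinct keys so that each key is owned on a cycle with a helper or on an earlier bare cycle.*

*Proof.* By symmetry, the set of helpers is uniformly random given its size. Lemma 1 and the hypergeometric tail bound give the first statement.

Condition on the data in (F3) and on the set of helpers, and assume the conclusions of Lemma 1. Each non-helper then orders the objects below her core object uniformly at random, subject to an event of probability at least $1/2$. These orders are independent.

List first the bare cycles that contain an agent $a$ with $r_a(\kappa(a))\le\sqrt n$, and choose such an agent. On the other bare cycles choose any agent $a$. Process the cycles in order. Call an object *available* if it is not yet a key and is owned on a cycle with a helper or on an earlier bare cycle.

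For a cycle of the first kind, at least $n/5-n^{0.6}$ objects are available. For one of the second kind, all but $3n^{0.6}$ are. In both cases, at least $n^{0.9}/2$ available objects lie below $\kappa(a)$ in the list of $a$. One of them is a key unless $a$ prefers $x_a$ to all of them, which has probability at most $4n^{-0.9}$. There are at most $n^{0.6}$ cycles. ∎

From now on, fix $\kappa$, the helpers, all utilities of non-helpers, and these keys. Rescale the utilities of each helper $i$ so that $u_i(\kappa(i))=1$, and fix $u_i(x_i)<1/2$. A utility is *exposed* once it has been fixed or inspected. All decisions will depend only on exposed values and independent coins, so unexposed values remain independent and uniform on $(0,1)$.

Split $(1/2,1)$ into five consecutive *bands* $J_1<\dots<J_5$ of length $1/10$. Let $b=\lceil k^{3/4}\rceil$, and let $m$ be the largest multiple of $b$ not exceeding $k/(1200(\Delta+3))$. Put $\Lambda=120k/m+3$. Then $m=\Theta(k)$ and $\Lambda=O(1)$.

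**Definition 2.** A *team* $T$ consists of $(\deg v+2)m$ helpers from each community $V_v$. The objects they hold are split into classes. Each node $v$ has a set $Z_v$ of $m$ *stock objects* and a set $F_v$ of $m$ *fillers*, all held in $V_v$. Each edge $e$ has a set $F_e$ of $2m$ fillers, half held at either end.

In a *tour*, an imaginary broker takes an object $y\in Z_v$ and makes *trips* to agents outside $T$. She exchanges the object she carries with each agent she visits. Her last trip returns to $V_v$ and again carries $y$.

A *plan* is a sequence of tours in which every exchange improves the visited agent, each object is carried on at most $\Lambda$ trips, and at most $6k$ trips start and at most $6k$ trips end in each community.

Fillers are never carried by the broker. In the simulation they pay for the objects that are.

**Lemma 6.** *Let $T$ be a team whose members value their current objects below a band $J$, and fix a plan. Suppose that each carried object is exposed for at most $k^{4/5}$ members of $T$ per community, and that each member has at most $k^{4/5}$ exposed fillers.*

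*Then w.h.p. we can find a swap sequence with the same effect as the plan outside $T$. Afterwards, $T$ holds each of $Z_v$ and $F_v$ within $V_v$ and each $F_e$ within the ends of $e$, and no member of $T$ has utility above $J$. Only utilities of $T$ for fillers and carried objects are inspected.*

*Proof.* **Routes.** For a trip from $V_v$ to $V_{v'}$, choose a uniformly random node $w$. Draw paths from $v$ to $w$ and from $v'$ to $w$ according to Definition 1. The first path and the reverse of the second are the two *legs* of the trip. In expectation, a node lies on at most $12k\gamma$ legs and is chosen as $w$ at most $6k$ times. Hence w.h.p. every node lies on at most $24k\gamma$ legs and is the end of at most $18k$ legs.

Orient an edge $e$ and count its crossings with sign. Let $f(v)\in[-1,1]$ be the expected count for the path from $v$ to a random node. A trip from $V_v$ to $V_{v'}$ has expected count $f(v)-f(v')$. Since tours are closed, the expectations telescope to an absolute value of at most 2 over every prefix of the trips.

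The counts of different trips are independent, are bounded by 2 in absolute value, and have total variance at most $24k\gamma$. By Bernstein's inequality, a prefix sum deviates from its mean by more than $m/4$ with probability $e^{-\Omega(k/\gamma)}\le n^{-4}$. Thus w.h.p. the net count of every edge stays between $-m/2$ and $m/2$.

Each crossing of $e$ will move one filler of $F_e$ in the opposite direction, and fillers will not otherwise change communities. Consequently, **each end of $e$ always holds at least $m/2$ fillers of $F_e$**.

**Roles.** Put $\varepsilon=C^{1/4}/\sqrt k$. By (2),

$$\varepsilon\gamma\le C^{-1/4},\qquad \varepsilon^2k=\sqrt C,\qquad \varepsilon k\ge C^{3/4}\ln n. \tag{3}$$

Choose a constant $\delta>0$, depending only on $\Delta$, such that $1/(80\delta)$ is an integer and $1440\delta k\le m/8$. Put $g=\delta m/2$.

A leg $v_0,\dots,v_r$ carrying $x$, where possibly $r=0$, is executed by passing $x$ along the following sequence of team members:

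1. the *sender*, who holds $x$ in $V_{v_0}$;
2. the *relays* $a_j\in V_{v_j}$ for $0\le j\le r$, where $a_0$ holds a filler from $F_{v_0}$ and each later $a_j$ holds one from $F_{v_{j-1}v_j}$;
3. the *receiver*, who holds a filler from $F_{v_r}$.

Each of them, except the receiver, obtains the filler of her successor. Every team member has a *level* $\ell$ that bounds her current utility from above. Initially $\ell=\inf J$. We impose the following requirements.

- The sender values her new filler in $(\ell,\ell+\delta)$. Her level rises by $\delta$.
- A relay values $x$ in $(\ell,\ell+\varepsilon)$ and her new filler in $(\ell+\varepsilon,\ell+2\varepsilon)$. Her level rises by $2\varepsilon$.
- The receiver values $x$ in $(\ell,\ell+\delta)$. If the leg ends with a visit to an agent holding $x'$, then the receiver also values $x'$ in $(\ell+\delta,\ell+2\delta)$ and swaps with that agent. Her level rises by $2\delta$.

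The participants are distinct. In particular, $a_r$ is not the receiver, because she prefers the receiver's filler to her own. All exchanges are therefore valid swaps. The receiver becomes the next sender or, at the end of a tour, keeps the stock object until it is needed again.

We allow each member to be a relay at most $\lfloor1/(40\varepsilon)\rfloor$ times and a receiver at most $1/(80\delta)$ times. She is a sender at most once more often than a receiver. Her level thus rises by at most $1/20+3/80+\delta\le1/10$ in total, and it has at most $k$ possible values. In each community, at most $1200k\gamma\varepsilon\le g/4$ members exhaust their relay quota, by (3). At most $1440\delta k\le m/8$ exhaust their receiver quota.

**Fillers.** Expose all utilities of $T$ for fillers. We claim that w.h.p. the following hold for every node $v$, considering only intervals contained in $J$.

- **(P1)** Every member in $V_v$, at every possible level $\ell$, values at least $g$ objects of $F_v$ in $(\ell,\ell+\delta)$.
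- **(P2)** Let $Y$ be any set of at least $m/4$ fillers from $F_v$, or from one class $F_e$ with $v\in e$. Then fewer than $g/4$ members in $V_v$ are *bad for $Y$*. Here a member is bad if, at some possible level $\ell$, she values fewer than $\varepsilon m/10$ objects of $Y$ in $(\ell+\varepsilon,\ell+2\varepsilon)$.

Property (P1) follows from Chernoff's bound. For (P2), fix $Y$. Each member has at least $m/5$ previously unexposed values in $Y$, so she is bad with probability at most $ke^{-\varepsilon m/40}\le1/n$. These events are independent. Thus (P2) fails for a given node and class with probability at most $2^{2m}2^{2k}n^{-g/4}=n^{-\omega(1)}$.

**Finding the participants.** Let $\tau=\lfloor g/(25\Lambda)\rfloor$. Each search for a relay or a receiver will test at most $\tau$ agents. In a given community, each trip accounts for at most five searches involving its object: two per leg, and one when the object is picked up. Hence a carried object is exposed for at most $5\Lambda\tau+k^{4/5}\le g/4$ members per community.

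For a leg carrying $x$, we construct sets $U_0,\dots,U_{r+1}$ of possible participants before performing any swap. Let $U_0$ consist of the holders of the fillers that (P1) provides for the sender. Then $|U_0|\ge g$.

Suppose that $U_j$ is given, with $j\le r$ and $|U_j|\ge g$. Consider the fillers that the next participant may hold, namely those of the required class in the required community. There are at least $m/2$ of them. We will mark some, and $Y$ denotes the unmarked ones.

As long as fewer than $m/4$ are marked, pick an agent in $U_j$ who has relay quota left, is not bad for $Y$, and whose value for $x$ is unexposed. These conditions exclude at most $3g/4$ agents, so such an agent exists. Expose her value for $x$. If it lies in $(\ell,\ell+\varepsilon)$, mark all fillers of $Y$ that she values in $(\ell+\varepsilon,\ell+2\varepsilon)$. At the end, let $U_{j+1}$ consist of the holders of the marked fillers.

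Each test succeeds with probability $\varepsilon$ and then marks at least $\varepsilon m/10$ fillers. Thus $3/\varepsilon$ successes suffice. By (3), we have $\tau\varepsilon\ge6/\varepsilon$, and $\tau$ tests are insufficient with probability at most $e^{-\tau\varepsilon/8}\le n^{-4}$. Otherwise $|U_{j+1}|\ge m/4\ge g$.

Finally, at least $m/4-m/8-g/2\ge\tau$ agents in $U_{r+1}$ have receiver quota left and unexposed values for $x$ and, if needed, $x'$. Each is a suitable receiver with probability at least $\delta^2$. Testing $\tau$ of them fails with probability $e^{-\Omega(k)}$.

Starting from the receiver, repeatedly go back to the agent who marked the current agent's filler. This yields relays $a_r,\dots,a_0$ as required. There are $O(n^2)$ searches in total, so w.h.p. all of them succeed. ∎

We can now prove our main result.

**Theorem 3.** *For every $\Delta$ there is a constant $C$ with the following property. Let $H$ have maximum degree at most $\Delta$ and congestion at most $\gamma$. On a community network over $H$ with $k\ge C(\gamma+\ln n)^2$, the core is reachable w.h.p., and a randomized polynomial-time algorithm w.h.p. finds a swap sequence reaching it.*

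*Proof.* We use the following consequence of Hall's theorem. Suppose that each pair between $t$ agents and $t$ objects is admissible independently with probability $1/10$, apart from at most two exceptions per agent and per object. Then a perfect matching exists except with probability at most

$$\sum_{1\le a\le(t+1)/2}2t^{2a}\,0.9^{\,a(t/2-2)}=e^{-\Omega(t)}.$$

Apart from the two applications of Lemma 6, each of the polynomially many steps below fails with probability $e^{-\Omega(b)}=n^{-\omega(1)}$.

**The first team.** For an agent $i$ on a cycle with a helper, let $\operatorname{next}(i)$ be the first helper strictly after $i$ on that cycle. Color the helpers red or blue at random. A *candidate* is a blue helper $i$ for whom $\operatorname{next}(i)$ is blue. Each color affects the candidacy of at most two helpers. By the bounded differences inequality, every community has at least $k/20$ red helpers and at least $k/30$ candidates. Choose a team $T_1$ of red helpers and split their endowments into classes.

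**The second team and the ring.** Put $M=(\Delta+3)m$. Walking around a spanning tree of $H$, with pauses, gives a cyclic sequence $v_1,\dots,v_N$ in which each node occurs $M$ times and consecutive nodes are equal or adjacent.

Choose a candidate $s_1\in V_{v_1}$ and call $z=\kappa(s_1)$ the *money*. Expose the values of all candidates for $z$. Call a candidate *willing* if she values $z$ in $J_5$. Every community has at least $k/400\ge3M$ willing candidates.

Choose a team $T_2$ of willing candidates, and divide it into groups of size $b$ within communities. In each group, match the agents to the group's core objects so that every agent $i$ gets an object $\beta(i)$ that she values in $J_2$. Split these objects into the classes of $T_2$.

Next choose a *ring* $S=\{s_1,\dots,s_N\}$ of candidates outside $T_2$ such that $s_j\in V_{v_j}$ values $\beta(s_j):=\kappa(s_{j-1})$ in $J_2$, with indices taken cyclically. For $s_2$, take a candidate who values $z$ in $J_2$. Choose $s_3,\dots,s_N$ greedily among the unused willing candidates. In the last step, also require that $s_1$ values $\kappa(s_N)$ in $J_2$. Each step has at least $M$ options, and all but two of them succeed independently with probability at least $1/100$.

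Let $X=T_2\cup S$. As $X$ consists of candidates, no object of $\kappa(X)$ is owned by a member of $T_1$.

**Loans.** Give every helper outside $T_1$ a *loan object* from the stock of $T_1$ that she values in $J_1$, as follows. Split each $Z_v$ into blocks of size $b$ and distribute the helpers of $V_v$ evenly among them, at most $3kb/m$ per block. Each helper inspects only her block, finds at least $b/20$ suitable objects, and takes one that has been chosen least often. No object is chosen more than $60k/m+1$ times.

In the same way, and still before any swap, give every helper outside $X$ a loan object from the stock of $T_2$ that she values in $J_3$.

**Serving cycles.** Suppose that a cyclic reallocation improves all of its agents, and that the broker carries an object $y$ which one of them, $a$, ranks between her old and new objects. The broker *serves* the cycle by exchanging $y$ with $a$ and then repeatedly delivering the object she carries to its recipient. The last recipient is $a$, who returns $y$.

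In the first two phases, each cycle of the intended reallocation that contains a helper is served by one tour, using that helper's loan object. We add one recursive rule: whenever the broker picks up the key of an unserved bare cycle, she first serves that cycle and then resumes.

In either phase, every agent is visited at most twice, at most $2k$ tours start in a community, and every object is carried on at most $2(60k/m+1)+1=\Lambda$ trips. Thus we obtain a plan.

**Phase 1: loading the second team.** Let $K$ consist of $T_1$, all agents on cycles without helpers, and all non-helpers $i$ with $\operatorname{next}(i)\in T_1$. Put $\beta(i)=x_i$ for $i\in K$, and $\beta(i)=\kappa(i)$ for the non-helpers outside $K$.

The values of $\beta$ defined so far are distinct. Indeed, if $i$ is in $X$ or is a non-helper outside $K$, then $\operatorname{next}(i)\notin T_1$, and so the owner of $\kappa(i)$ is outside $K$.

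At least $k/40$ helpers remain. Their values for the remaining objects are unexposed, except for their own endowments and core objects. Complete $\beta$ by a perfect matching that gives each of them a utility in $J_2$.

Every agent whose object changes under $\beta$ improves. Every nontrivial cycle of this reallocation contains a helper outside $T_1$, whose first loan object lies between her old and new objects. Execute the resulting plan by Lemma 6, with team $T_1$ and band $J_1$. The exposure conditions hold because, beyond endowments and core objects, members of $T_1$ have inspected only their loan blocks.

**Phase 2: serving everybody outside $X$.** The agents of $X$ now hold exactly the objects $\kappa(X)$. Every helper has utility below $J_3$, and every non-helper holds her endowment or her core object.

Consider the reallocation that gives all agents outside $X$ their core objects. Each of its nontrivial cycles contains a helper or is an unserved bare cycle. Serve the former with the second loan objects, and execute the plan by Lemma 6 with team $T_2$ and band $J_3$. The exposure conditions hold again. Every object other than $z$ is exposed for $O(b)$ members of $T_2$, each member has at most $b+1$ exposed fillers, and $z$ is neither a filler nor carried.

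Every object owned on a cycle with a helper is carried in one of the two phases. If its owner is outside $K$, then this happens in Phase 1. Otherwise, after Phase 1 it is held by an agent outside $X$ whose core object it is not, so it is carried in Phase 2. By induction along the order of Lemma 5, all bare cycles are served as well.

**Phase 3: settling $X$.** For $i\in X$, let $\pi(i)$ be the current holder of $\kappa(i)$. Then $\pi$ is a permutation of $X$, and the ring $S$ is one of its cycles. No agent of $X$ holds her core object yet. By Lemma 6 and the choice of the ring, every $i$ is adjacent to $\pi(i)$.

From each other cycle of $\pi$, choose an agent $c$. Find an unused ring agent $s\notin\{s_1,s_2\}$ in the same community such that $c$ and $s$ value each other's objects in $J_4$, and let them swap. There are always at least $M-2-(\Delta+2)m=m-2$ options. The values concerned are those of $T_2$ for $\kappa(S)\setminus\{z\}$ and those of $S$ for $\kappa(T_2)$. Apart from endowments, they are unexposed. Hence all but two options succeed independently with probability $1/100$.

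Each such swap merges a cycle into the one containing the ring, and it moves no object to another community. So $\pi$ becomes a single cycle, and every $i$ is still adjacent to $\pi(i)$.

Agent $s_2$ holds the money. Pass it along $s_2,\pi(s_2),\pi^2(s_2),\dots,s_1$. Every agent who passes it on obtains her core object, which is her favorite. Every intermediate agent accepts it, because she is willing and her current utility is below $J_5$. The last agent $s_1$ accepts it because it is her core object. The resulting assignment is $\kappa$.

Every step above runs in polynomial time. ∎

**Corollary 3.**

- *(a) On the complete network, the core is reachable w.h.p.*
- *(b) There are explicit networks of maximum degree $O(\log^2n)$ on which the core is reachable w.h.p. No network of average degree $o(\log^2 n)$ has this property.*
- *(c) For every $\Delta$ there are constants $c_1,c_2>0$ with the following property. Let $H$ be connected and vertex-transitive, with degree at most $\Delta$ and diameter $D$. On a community network over $H$, w.h.p. the core is reachable if $k\ge c_2D^2$, and no Pareto-optimal assignment is reachable if $k\le c_1D^2$.*

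*Proof.* For (a), use a single community.

For (b), put $k=\lceil9C\ln^2n\rceil$, and let $H$ be the binary de Bruijn graph with $h=2^t\in[n/(2k),n/k]$ nodes. Its degree is at most 4. Route from $v$ to $w$ by shifting in the bits of $w$ and deleting loops. This gives $\gamma\le t+1\le2\ln n$, so Theorem 3 applies. The network has degree at most $10k$. The second assertion is Corollary 1(b).

For (c), uniformly random shortest paths give $\gamma\le D+1$ by symmetry. Either $h\ge\sqrt n$, in which case $D=\Omega(\log n)$, or $k\ge\sqrt n/2$. In both cases, $k\ge c_2D^2$ implies (2) for a suitable $c_2$.

Conversely, the network has degree at most $d=2(\Delta+1)k$. If $k\le c_1D^2$ and $c_1$ is small, then a shortest path of length $D$ contains the centers of 400 disjoint balls of radius $260\sqrt d$. All balls of this radius have the same number of nodes, so each contains at most $h/400$ nodes and at most $n/200$ agents. Apply Corollary 1(c). ∎

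For a torus of fixed dimension $r$ with equal sides, we have $D=\Theta((n/k)^{1/r})$. The threshold degree is therefore $\Theta(n^{2/(r+2)})$.

## 5 Conclusion

We determined how rich a social network must be for improving swaps to replace a central exchange in a random housing market. Although reachability is NP-hard on complete networks, the core is reachable there for almost all preference profiles. Degree of order $\log^2n$ is both necessary and sufficient for a network with this property to exist.

Several questions remain. On Erdős–Rényi networks, we proved the threshold only for serving all but $o(n)$ agents. We conjecture that it is also the threshold for the exact core, but our settlement phase relies on communities. It would also be interesting to extend the results to correlated preferences, and to determine which other Pareto-optimal assignments are reachable. Finally, our swap sequences are carefully coordinated, and we do not know how much of their efficiency a local trading rule can retain.
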